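\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Uniqueness from point vortices for nonlocal drift-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the two-dimensional Navier--Stokes equations with fractional dissipation of order $\alpha\in(6/5,2)$ are globally well posed when the initial vorticity is a finite sum of Dirac masses of arbitrary signs and sizes. These data are critical for the Laplacian, but supercritical for every $\alpha<2$. For a single vortex we obtain uniqueness for all $\alpha\in(0,2)$. This result extends to the dissipative surface quasi-geostrophic equation, under an integrability condition far from the vortex when $\alpha\le1$.
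\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks whether a configuration of point vortices determines the evolution of a planar fluid with fractional dissipation. For the Navier--Stokes equations the answer is known. Solutions whose initial vorticity is a finite measure were constructed in \cite{Cot86,GMO88,Kat94}, and the last two works prove uniqueness when the atomic part is small. Gallay and Wayne \cite{GW05} removed the smallness for one Dirac mass (see also \cite{GGL05}), and Gallagher and Gallay \cite{GG05} removed it for all finite measures. In that setting a Dirac mass is invariant under the scaling of the equation. We show that uniqueness persists when it is supercritical.

For $\alpha\in(0,2)$ and $\beta\in[0,2)$ we study
\begin{equation}\label{eq:main}
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\alpha\theta=0,\qquad u=K_\beta*\theta\qquad\text{in }(0,T]\times\R^2,
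\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $K_\beta(x)=(2\pi)^{-1}x^\perp|x|^{-2-\beta}$, with a principal value if $\beta\ge1$. For $\beta=0$ this is the vorticity form of the hypodissipative Navier--Stokes equations, and we then write $K=K_0$ and $\omega$ for the solution. For $\beta=1$ it is the dissipative surface quasi-geostrophic (SQG) equation.

Let $P_t$ be the kernel of $e^{-t\Lambda^\alpha}$. Since $P_t$ is radial, $\Gamma P_t$ solves \eqref{eq:main} with datum $\Gamma\delta_0$. Its core has radius $t^{1/\alpha}$. The ratio of transport to dissipation in the core, that is, its Reynolds number, is
\begin{equation}\label{eq:Re}
|\Gamma|\,t^{1-\frac{2+\beta}{\alpha}} .
\end{equation}
For $(\alpha,\beta)=(2,0)$ this number is constant. In our range it tends to infinity as $t\to0$, however small $\Gamma$ may be, so the nonlinearity is never a perturbation. In such regimes uniqueness often fails. It fails for Leray solutions of the forced hypodissipative Navier--Stokes equations in the plane \cite{AC23}. It also fails for linear advection-diffusion equations whose divergence free drift is smooth for $t>0$ and slightly supercritical at $t=0$ \cite{CL26}. To our knowledge, uniqueness for \eqref{eq:main} with atomic data was not known for any $\alpha<2$.

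We use the following notion of solution.

\begin{definition}[Admissible solutions]
A function $\theta$ is \emph{regular} on a time interval $I$ if $\theta\in C(I;L^1\cap H^k(\R^2))$ for every $k$. Let $\mu$ be a finite signed measure with total variation $\|\mu\|$. An \emph{admissible solution} with datum $\mu$ is a solution of \eqref{eq:main}, regular on $(0,T]$, such that $\theta(t)\to\mu$ in $\mathcal D'(\R^2)$ as $t\to0$ and
\begin{equation}\label{eq:adm}
\|\theta(t)\|_{L^1}\le\|\mu\|\qquad\text{for all }t\in(0,T].
\end{equation}
\end{definition}

The $L^1$ norm of a regular solution is nonincreasing. Condition \eqref{eq:adm} only asks that this remain true at the initial time.

\subsection*{Main results for a single vortex}

Our first theorem identifies the source-type solution.

\begin{theorem}[Single vortex]\label{thm:one}
Let $\alpha\in(0,2)$, $\beta\in[0,2)$ and $\Gamma\ne0$. Let $\theta$ be an admissible solution with datum $\Gamma\delta_0$. If $\beta\ge\alpha$, assume in addition that $\theta\in L^2((0,T)\times\{|x|>R_0\})$ for some $R_0$. Then $\theta(t)=\Gamma P_t$ for all $t\in(0,T]$.
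\end{theorem}

No additional assumption is made for the hypodissipative Navier--Stokes equations, nor for SQG with $\alpha>1$. The proof follows Gallagher, Gallay and Lions \cite{GGL05}, who combine symmetrization with the evolution of the second moment. Here that moment is infinite, and we work with truncated moments of $\theta-\Gamma P_t$. The argument is quantitative and gives a bound whose constant does not depend on the Reynolds number.

\begin{proposition}[Stability]\label{prop:stab}
Let $\alpha\in(0,2)$ and $\beta\in[0,2)$. Let $\theta\ge0$ solve \eqref{eq:main}, be regular on $[0,T]$, and have mass $\Gamma$. Then, with $C$ depending only on $\alpha$,
\[
\|\theta(t)-\Gamma P_t\|_{L^2}^2\le C\,\Gamma\, t^{-4/\alpha}\int_{\R^2}|x|^2\theta(0,x)\dd x .
\]
\end{proposition}

\subsection*{Main results for several vortices}

With two or more vortices there is no explicit solution, and each core is strained by the others. Our main result is the following.

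\begin{theorem}[Several vortices]\label{thm:many}
Let $\beta=0$ and $\alpha\in(6/5,2)$. Let $\mu=\sum_{i=1}^N\Gamma_i\delta_{x_i}$, with distinct points $x_i$ and $\Gamma_i\in\R\setminus\{0\}$. For every $T>0$ there is exactly one admissible solution $\omega$ with datum $\mu$. Moreover, set
\begin{equation}\label{eq:zi}
w_i=\sum_{j\ne i}\Gamma_jK(x_i-x_j),\qquad z_i(t)=x_i+tw_i .
\end{equation}
Then for every $\nu<\frac32-\frac1\alpha$,
\begin{equation}\label{eq:asym}
\Big\|\omega(t)-\sum_{i=1}^N\Gamma_iP_t(\cdot-z_i(t))\Big\|_{L^1}=O(t^\nu)\qquad\text{as }t\to0 .
\end{equation}
\end{theorem}

In particular, the flow does not depend on how the vortices are regularized.

\begin{corollary}[Approximation]\label{cor:approx}
In the setting of Theorem \ref{thm:many}, let $\omega_0^n\in L^1\cap L^\infty$ satisfy $\omega_0^n\to\mu$ in $\mathcal D'$ and $\|\omega_0^n\|_{L^1}\to\|\mu\|$. Then the solutions with data $\omega^n_0$ converge to $\omega$ in $C([s,T];L^1\cap H^k)$ for all $s>0$ and all $k$.
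\end{corollary}

The proof of Theorem \ref{thm:many} needs a linear estimate that is uniform in the Reynolds number. For the Laplacian, the linearized transport operator is skew-symmetric in the Gaussian $L^2$ space in which the rescaled diffusion is self-adjoint \cite{GW05}. This coincidence underlies the study of interacting vortices at high Reynolds number in \cite{Gal11}. For $\alpha<2$ it is lost. Define $Q_t>0$ by
\begin{equation}\label{eq:Q}
\nabla P_t(x)=-2\pi x\,Q_t(x).
\end{equation}
The transport operator is skew-symmetric for the weight $1/Q_t$, which is a case of Arnold's variational principle (see \cite{GS24}). The natural weight for the diffusion is $1/P_t$, and the two are not comparable. The next lemma shows that the diffusion nevertheless respects the first weight on all nonradial modes.

\begin{lemma}[Weighted contraction]\label{lem:contr}
Let $\alpha\in(1,2)$ and $t,h>0$. If $f$ has mean zero on every circle centered at the origin, then
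\[
\int_{\R^2}\frac{|P_h*f|^2}{Q_{t+h}}\dd x\le\int_{\R^2}\frac{|f|^2}{Q_t}\dd x .
\]
\end{lemma}

\begin{remark}[The range of $\alpha$]
The threshold $6/5$ comes from the method. We need the product of the error \eqref{eq:asym} and the Reynolds number \eqref{eq:Re} to vanish as $t\to0$, which means $\frac52-\frac3\alpha>0$. Uniqueness for $N\ge2$ remains open when $\alpha\le6/5$ or $\beta>0$.
\end{remark}

\begin{remark}[Admissibility]
For the Laplacian, any bound on $\|\omega(t)\|_{L^1}$ suffices for uniqueness \cite{GG05}. For the Euler equations, a point vortex can burst into three vortices of different signs at mutual distance of order $\sqrt t$ \cite{GP22}. Since $t^{1/\alpha}\ll\sqrt t$, we expect that \eqref{eq:adm} cannot be relaxed to boundedness for $\alpha<2$. We do not prove this.
\end{remark}

\subsection*{Outline}

Section \ref{sec:comp} compares solutions with $P_t$ and proves Theorem \ref{thm:one} and Proposition \ref{prop:stab}. Section \ref{sec:apriori} shows that every admissible solution with several vortices is close to a sum of radial ones. The linear theory, including Lemma \ref{lem:contr}, is in Section \ref{sec:linear}. Theorem \ref{thm:many} and Corollary \ref{cor:approx} are proved in Section \ref{sec:proof}.

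\section{Comparison estimates}\label{sec:comp}

Throughout the paper we write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and
\[
\rho=t^{1/\alpha},\qquad \jp{x}_t=(\rho^2+|x|^2)^{1/2},\qquad \jp{x}=\jp{x}_1 .
\]
Let $P^{(d)}_t(r)$ be the radial profile of the kernel of $e^{-t\Lambda^\alpha}$ on $\R^d$. By subordination it is a mixture of Gaussians, with a mixing measure independent of $d$. Hence $\partial_rP_t^{(d)}=-2\pi rP_t^{(d+2)}$, and $Q_t(x)=P_t^{(4)}(|x|)$. By \cite{BG60}, $r^{d+\alpha}P^{(d)}_1(r)$ has a finite positive limit as $r\to\infty$. In particular
\begin{equation}\label{eq:Qsize}
Q_t(x)\asymp t\,\jp{x}_t^{-4-\alpha}.
\end{equation}

A \emph{smooth drift} on an interval $I$ is a divergence free field $b$ belonging to $C(I;W^{k,\infty})$ for every $k$. If $\theta$ is regular, then $K_\beta*\theta$ is a smooth drift. For a smooth drift, the evolution defined by
\begin{equation}\label{eq:lin}
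\partial_t\theta+b\cdot\nabla\theta+\Lambda^\alpha\theta=0
\end{equation}
preserves positivity and integrals, and it contracts every $L^p$ norm.

\subsection{Concentration}

The following comparison does not depend on the drift. We recall its proof by splitting; see \cite{ALT90,GGL05} for the Laplacian and \cite{VV14} for fractional diffusion without drift.

\begin{lemma}\label{lem:conc}
Let $b$ be a smooth drift on $(0,T]$. Let $\theta$ be a solution of \eqref{eq:lin} that is regular on $(0,T]$ and consists of probability densities. Then for all $t\in(0,T]$ and $k>0$,
\begin{equation}\label{eq:conc}
\int(\theta(t)-k)_+\dd x\le\int(P_t-k)_+\dd x .
\end{equation}
In particular $\theta(t)\le P_t(0)=C\rho^{-2}$.
\end{lemma}

\begin{proof}
For $f\ge0$ and $g$ radially nonincreasing, write $f\prec g$ if $\int_Ef\le\int_{E^*}g$ for all sets $E$ of finite measure. Here $E^*$ is the centered ball with the same measure as $E$. This relation is preserved when $f$ is composed with a measure preserving diffeomorphism. It also implies $P_h*f\prec P_h*g$. Indeed, $P_h*1_{E^*}$ is radially nonincreasing, so Riesz's rearrangement inequality \cite[Theorem 3.7]{LL01} gives
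\[
\int_EP_h*f\le\int(P_h*1_{E^*})f^*\le\int(P_h*1_{E^*})g .
\]
Finally, $P_h*f\prec P_h$ for every probability density $f$.

Fix $s\in(0,t)$ and let $h=(t-s)/n$. Starting from $\theta(s)$, alternate $n$ times transport by $b$ during a time $h$ and convolution with $P_h$. The result $\theta_n$ satisfies $\theta_n\prec P_{t-s}$. Both operations contract $L^2$. By regularity, one step applied to the exact solution makes an error $o(h)$ in $L^2$, uniformly on $[s,t]$. Thus $\theta_n\to\theta(t)$ in $L^2$. Letting $s\to0$ we obtain $\theta(t)\prec P_t$, and the choice $E=\{\theta(t)>k\}$ gives \eqref{eq:conc}.
\end{proof}

\subsection{Truncated angular momentum}

Fix a smooth, positive, nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi(r)=r^{-3}$ for $r\ge2$. Put $\chi_R(x)=\chi(|x|/R)$. Let $\phi_R$ be the bounded radial function with $\phi_R(0)=0$ and $\nabla\phi_R=x\chi_R$.

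For the Euler equations it is classical that angular momentum controls the distance to a radially decreasing vortex \cite{MP85}. We need the following version.

\begin{lemma}\label{lem:moment}
Let $\Gamma\in\R$ and let $b$ be a smooth drift on $(0,T]$. Let $\theta$ be regular on $(0,T]$, consist of probability densities, and solve
\begin{equation}\label{eq:onevortex}
\partial_t\theta+(\Gamma K_\beta*\theta+b)\cdot\nabla\theta+\Lambda^\alpha\theta=0 .
\end{equation}
Set $e=\theta-P_t$ and $J_R(t)=\int\phi_Re\dd x$. Then for $R\ge T^{1/\alpha}$,
\begin{equation}\label{eq:coerc}
J_R\ge c\int\chi_R\min\Big\{\frac{e^2}{Q_t},\,\jp{x}_t^2|e|\Big\}\dd x\ge c'\rho^4\int\chi_Re^2\dd x ,
\end{equation}
and
\begin{equation}\label{eq:Jode}
J_R'\le C\Big(R^{-\alpha}+\Big\|\frac{b}{\jp{x}_t}\Big\|_\infty\Big)J_R+C\big\|b\jp{x}_tQ_t^{1/2}\big\|_2J_R^{1/2}+C|\Gamma|n_R ,
\end{equation}
where the constants depend only on $\alpha$, and
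\[
n_R(t)=\iint_{\max\{|x|,|y|\}>R}\frac{\theta(t,x)\theta(t,y)}{|x-y|^\beta}\dd x\dd y .
\]
\end{lemma}

\begin{proof}
Let $G(r)=\int_{|x|>r}e\dd x$. Since $\int e=0$, we have $J_R=\int_0^\infty r\chi(r/R)G(r)\dd r$. Apply \eqref{eq:conc} with $k=P_t(r)$, so that its right-hand side is $\int_{B_r}(P_t-k)$. Subtracting $\int_{B_r}(\theta-k)$ from both sides gives
\begin{equation}\label{eq:bathtub}
\int_{|x|>r}(\theta-P_t(r))_+\dd x+\int_{|x|<r}(P_t(r)-\theta)_+\dd x\le G(r).
\end{equation}
In particular $G\ge0$. We multiply \eqref{eq:bathtub} by $r\chi(r/R)$, integrate in $r$, and bound the contribution of a fixed point $x$ from below. Let
\[
a=c_0\min\{|e(x)|/Q_t(x),\jp{x}_t^2\}
\]
with $c_0$ small. We retain the radii with $r^2\in(|x|^2,|x|^2+a)$ if $e(x)<0$, and those with $r^2\in(|x|^2-a,|x|^2)$ if $e(x)>0$. In the second case $a\le|x|^2$. This is clear if $|x|\ge\rho$, and otherwise it follows from $e(x)\le P_t(0)-P_t(x)\le C|x|^2Q_t(x)$.

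For the retained radii, $Q_t(r)\asymp Q_t(x)$ and $\chi(r/R)\asymp\chi_R(x)$. By \eqref{eq:Q} we then have $|P_t(r)-P_t(x)|\le CaQ_t(x)\le|e(x)|/2$. The contribution of $x$ is therefore at least $c\chi_R(x)a|e(x)|$. This is the first inequality in \eqref{eq:coerc}. The second follows from $Q_t\le C\rho^{-4}$ and $|e|\le C\rho^{-2}$.

Next, since $K_\beta$ is odd,
\begin{align*}
J_R'&=-\int e\,\Lambda^\alpha\phi_R\dd x+\int\theta\,b\cdot\nabla\phi_R\dd x\\
&\quad+\frac\Gamma2\iint(\nabla\phi_R(x)-\nabla\phi_R(y))\cdot K_\beta(x-y)\,\theta(x)\theta(y)\dd x\dd y .
\end{align*}
The kernel in the last integral is $O(|x-y|^{-\beta})$, and it vanishes if $|x|,|y|\le R$. This gives the term $n_R$.

The field $\nabla\phi_1$ is odd and satisfies $|D^j\nabla\phi_1|\le C_j\jp{x}^{-2-j}$. Hence $\Lambda^\alpha\nabla\phi_1$ is $O(|x|)$ near the origin and $O(|x|^{-2-\alpha}\log|x|)$ at infinity. By scaling, $|\partial_r\Lambda^\alpha\phi_R|\le CR^{-\alpha}r\chi(r/R)$. As $G\ge0$, we get
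\[
\Big|\int e\,\Lambda^\alpha\phi_R\dd x\Big|=\Big|\int_0^\infty G\,\partial_r\Lambda^\alpha\phi_R\dd r\Big|\le CR^{-\alpha}J_R .
\]

Finally, $b$ has no flux through circles, so $\int P_t\,b\cdot\nabla\phi_R=0$. The remaining term is thus at most $\int|e||b|\jp{x}_t\chi_R$. On the set where $|e|\le Q_t\jp{x}_t^2$ we use the Cauchy--Schwarz inequality and \eqref{eq:coerc}. On its complement we use $|b|\le\|b/\jp{x}_t\|_\infty\jp{x}_t$ and \eqref{eq:coerc}. This proves \eqref{eq:Jode}.
\end{proof}

\subsection{The case of a single vortex}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Replace $\theta$ by $\theta/\Gamma$, which solves \eqref{eq:onevortex} with $b=0$. Convergence to $\delta_0$ gives $\liminf_{t\to0}\int_{B_r}\theta_+\ge1$ for every $r>0$. By \eqref{eq:adm}, $\int\theta_-\to0$ as $t\to0$. Since $\int\theta_-$ is nonincreasing, $\theta\ge0$. Thus $\theta(t)$ is a probability density, and it converges to $\delta_0$ narrowly, that is, against bounded continuous functions. Hence $J_R(0+)=0$, and \eqref{eq:Jode} gives
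\begin{equation}\label{eq:Jone}
J_R(t)\le e^{CtR^{-\alpha}}\Big(J_R(0+)+C|\Gamma|\int_0^tn_R\dd s\Big).
\end{equation}
If $\beta<\alpha$, then $\theta\le C\rho^{-2}$ implies $n_R\le Ct^{-\beta/\alpha}$. If $\beta\ge\alpha$, we separate the pairs with $|x-y|\ge1$ from the others and find
\[
n_R\le1+C\|\theta\|^2_{L^2(|x|>R_0)}\qquad\text{for }R\ge R_0+1 .
\]
In both cases $\int_0^Tn_R\to0$ as $R\to\infty$, by dominated convergence. Now \eqref{eq:coerc} yields $e=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
We may assume $\Gamma>0$. The same argument applies to $\theta/\Gamma\in L^2((0,T)\times\R^2)$, now with $J_R(0+)\le\frac1{2\Gamma}\int|x|^2\theta(0,x)\dd x$. Let $R\to\infty$ in \eqref{eq:Jone} and \eqref{eq:coerc}.
\end{proof}

\section{A priori estimates for several vortices}\label{sec:apriori}

From now on $\beta=0$, $\alpha\in(1,2)$ and $\mu=\sum_i\Gamma_i\delta_{x_i}$. We fix $\ell>0$ such that $|x_i-x_j|\ge8\ell$ for $i\ne j$, and $t_0\in(0,\min\{1,T\}]$ such that $t_0|w_i|\le\ell$ for all $i$. Constants may depend on $\alpha$ and $\mu$. We will often use the elementary bound
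\begin{equation}\label{eq:BS}
\|K*f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}.
\end{equation}

Since $\|\nabla P_h\|_1=Ch^{-1/\alpha}$ is integrable at $h=0$, Duhamel's formula has the following standard consequences. Data in $L^1\cap L^\infty$ generate unique global solutions of \eqref{eq:main}, and of \eqref{eq:lin} with a fixed smooth drift, which are regular at all later times. A family of such solutions that is bounded in $L^1\cap L^\infty$ on $[s,T]$ is bounded in $C^1([s',T];H^k)$ for every $s'>s$ and every $k$. If it is also tight, uniformly in time, then it is precompact in $C([s',T];L^1\cap H^k)$.

Tightness will come from the following observation. If $\theta$ solves \eqref{eq:lin} on $[s,t]$ and $\|b\|_\infty\le C/\rho$, then for every bounded smooth $\phi$ with bounded derivatives,
\begin{equation}\label{eq:equi}
\Big|\int\phi\,(\theta(t)-\theta(s))\dd x\Big|\le C\|\theta(s)\|_1\big(t^{1-1/\alpha}\|\nabla\phi\|_\infty+t\|\Lambda^\alpha\phi\|_\infty\big).
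\end{equation}

In the rest of this section, $\omega$ is an admissible solution with datum $\mu$, and $u=K*\omega$.

\subsection{Decomposition}

As in \cite{GG05}, we split the vorticity according to its origin.

\begin{lemma}\label{lem:dec}
We have $\omega=\sum_i\Gamma_i\theta_i$, where each $\theta_i$ is regular on $(0,T]$, solves \eqref{eq:lin} with drift $u$, and consists of probability densities converging narrowly to $\delta_{x_i}$ as $t\to0$. Moreover,
\begin{equation}\label{eq:basic}
\|\theta_i\|_\infty\le C\rho^{-2},\qquad\|K*\theta_i\|_\infty\le C\rho^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For every $r>0$ we have $\liminf_{s\to0}\int_{B_r(x_i)}(\sgn\Gamma_i\,\omega(s))_+\ge|\Gamma_i|$. For small $s$, let $\theta_i^s(s)$ be the function $(\sgn\Gamma_i\,\omega(s))_+1_{B_\ell(x_i)}$, normalized to have mass one. By \eqref{eq:adm}, $\theta^s_i(s)\to\delta_{x_i}$ narrowly and $\|\omega(s)-\sum_i\Gamma_i\theta_i^s(s)\|_1\to0$ as $s\to0$.

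Extend $\theta_i^s$ to $t>s$ by solving \eqref{eq:lin} with drift $u$. By $L^1$ contraction, $\sum_i\Gamma_i\theta_i^s(t)\to\omega(t)$ in $L^1$. Lemma \ref{lem:conc} gives $\theta^s_i(t)\le P_{t-s}(0)$. Hence $\|\omega\|_\infty\le C\rho^{-2}$, and $\|u\|_\infty\le C/\rho$ by \eqref{eq:BS}. Thus \eqref{eq:equi} holds for $\theta_i^s$. Taking for $\phi$ a cutoff of the exterior of a large ball, we see that the family is tight. A subsequence therefore converges to a regular solution $\theta_i$. Its initial trace is given by \eqref{eq:equi}, and \eqref{eq:basic} follows from Lemma \ref{lem:conc} and \eqref{eq:BS}.
\end{proof}

\subsection{The velocity induced by the other vortices}

In the frame moving with $z_i(t)$, the function $\theta_i(t,z_i(t)+\cdot)$ solves \eqref{eq:onevortex} with $\Gamma=\Gamma_i$ and drift
\[
b_i(t,x)=\sum_{j\ne i}\Gamma_j(K*\theta_j)(t,z_i(t)+x)-w_i .
\]

\begin{lemma}\label{lem:ext}
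For $t\le t_0$ and every $\eps>0$,
\begin{equation}\label{eq:ext}
|b_i(t,x)|\le C\rho^{-1}\jp{x}_t,\qquad\big\|b_i\jp{x}_t^{-1-\alpha/2}\big\|_2\le C_\eps\rho^{-\eps}.
\end{equation}
\end{lemma}

In the proof we remove the long jumps at the price of an additive term $Ct$. This device is familiar from heat kernel bounds; see \cite{BGK09}, and \cite[Section 5]{NNSW23} for divergence free drifts.

\begin{proof}
\textbf{Step 1.} We show that the part of $\theta_j$ away from $x_j$ induces a small velocity. Fix an integer $n$ with $n(1-1/\alpha)\ge1+2/\alpha$, and put $h=\ell/(3n)$. Let $A_h$ be the part of the singular integral $\Lambda^\alpha$ made of jumps of length at most $h$. Since $\theta_j$ is a probability density, $\Lambda^\alpha\theta_j\ge A_h\theta_j-C_h$. Therefore $r=(\theta_j-C_ht)_+$ satisfies
\[
\partial_tr+u\cdot\nabla r+A_hr\le0
\]
in the sense of distributions.

Let $\eta_0=1$. For $1\le k\le n$, let $0\le\eta_k\le1$ be smooth, equal to $0$ in $B_{(3k-1)h}(x_j)$ and to $1$ outside $B_{3kh}(x_j)$. Then $|u\cdot\nabla\eta_k|+|A_h\eta_k|\le C\rho^{-1}\eta_{k-1}$, and $\int\eta_kr\le\int\eta_k\theta_j\to0$ as $t\to0$. By induction, $\int\eta_kr\le Ct^{k(1-1/\alpha)}$. For $k=n$ this gives
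\[
\int_{|x-x_j|>\ell}r\dd x\le Ct\rho^2 .
\]
Outside $B_\ell(x_j)$ we apply \eqref{eq:BS} separately to $r\le C\rho^{-2}$ and to $\theta_j-r\le C_ht$. We obtain
\begin{equation}\label{eq:tail}
\big\|K*(\theta_j1_{\R^2\setminus B_\ell(x_j)})\big\|_\infty\le C\sqrt t .
\end{equation}
In particular $|K*\theta_j|\le C$ outside $B_{2\ell}(x_j)$.

\textbf{Step 2.} Let $\phi$ be smooth, equal to $|x-x_j|^2$ in $B_\ell(x_j)$, at least $\ell^2$ outside this ball, and constant outside $B_{2\ell}(x_j)$. Every term of $\frac{d}{dt}\int\phi\theta_j$ is bounded. For the dissipation this is clear. For the self-induced velocity it follows by symmetrization, since $(\nabla\phi(x)-\nabla\phi(y))\cdot K(x-y)$ is bounded. For the other velocities it follows from Step 1. Hence $\int\phi\theta_j\le Ct$. Together with \eqref{eq:tail} and the Cauchy--Schwarz inequality, this gives
\[
(K*\theta_j)(t,x)=K(x-x_j)+O(\sqrt t)\qquad\text{for }|x-x_j|\ge2\ell .
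\]
By \eqref{eq:zi}, it follows that $|b_i(t,x)|\le C(|x|+\sqrt t)$ for $|x|\le\ell$. Since $\sqrt t=\rho^{\alpha/2}$ and $\alpha<2$, this proves both bounds in \eqref{eq:ext} on $B_\ell$.

Outside $B_\ell$, the first bound follows from \eqref{eq:basic}. For the second, the Hardy--Littlewood--Sobolev inequality and \eqref{eq:basic} give $\|K*\theta_j\|_p\le C_p\rho^{2/p-1}$ for $2<p<\infty$. We apply H\"older's inequality with $p$ close to $2$.
\end{proof}

\subsection{Closeness to the radial profile}

We pass to the self-similar variables $\tau=\log t$ and $y=x/\rho$. Write $P=P_1$ and define $D_i$ by
\begin{equation}\label{eq:Di}
\rho^2\theta_i(t,z_i(t)+\rho y)=P(y)+D_i(\tau,y).
\end{equation}

\begin{proposition}\label{prop:close}
For $0<\gamma<\frac{3\alpha}2-1$ and $t\le t_0$,
\begin{equation}\label{eq:close}
\|D_i\|_2+\|K*D_i\|_\infty\le C_\gamma\rho^\gamma .
\end{equation}
Moreover, $\|D_i\|_1\to0$ as $\tau\to-\infty$.
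\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:moment} in the moving frame. By \eqref{eq:Qsize} and \eqref{eq:ext},
\[
J_R'\le C\rho^{-1}J_R+C_\eps\rho^{\alpha/2-\eps}J_R^{1/2}+Cn_R,\qquad J_R(0+)=0 .
\]
The function $\rho^{-1}$ is integrable in time, $n_R\le1$, and $n_R\to0$ pointwise as $R\to\infty$. Gronwall's lemma gives $\limsup_{R\to\infty}J_R(t)\le C_\eps\rho^{3\alpha-2\eps}$. By \eqref{eq:coerc},
\[
\|D_i\|_2=\rho\|e\|_2\le C_\eps\rho^{3\alpha/2-1-\eps}.
\]
Since $D_i$ is bounded in $L^1\cap L^\infty$, for $2<p<\infty$ we have
\[
\|K*D_i\|_\infty\le C_p(\|D_i\|_p+\|D_i\|_{p'})\le C_p\|D_i\|_2^{2/p}.
\]
Taking $p$ close to $2$ and $\eps$ small proves \eqref{eq:close}. Finally, $D_i\ge-P$ and $\int D_i=0$, so $\|D_i\|_1\le2\int\min\{P,|D_i|\}\to0$.
\end{proof}

\section{Energy estimates for the linearized equation}\label{sec:linear}

Let $Q=Q_1$ and $m=Q^{-1/2}$. The properties of the kernels $P^{(d)}_1$ recalled in Section \ref{sec:comp}, together with l'H\^opital's rule, give
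\begin{equation}\label{eq:m}
m\asymp\jp{y}^{2+\alpha/2},\quad|D^jm|\le C\jp{y}^{-j}m\ \ (j=1,2),\quad\lim_{|y|\to\infty}\frac{y\cdot\nabla m}{m}=2+\frac\alpha2 .
\end{equation}
We work in the Hilbert spaces
\[
X=\Big\{f:\ mf\in L^2,\ \int f=0\Big\},\qquad Y=\{f\in X:\ mf\in H^{\alpha/2}\},
\]
with $(f,h)_X=\int m^2fh$ and $\|f\|_Y=\|mf\|_{H^{\alpha/2}}$. Note that $\|\jp{y}f\|_1\le C\|f\|_X$ and that $C_c^\infty\cap X$ is dense in $Y$. We write $f=f^0+f^\perp$, where $f^0$ is the angular average of $f$. This splitting is orthogonal in $X$ and in $Y$.

\subsection{The weighted contraction}

\begin{proof}[Proof of Lemma \ref{lem:contr}]
By orthogonality it suffices to treat $f=F(r)e^{in\varphi}$ with $n\ge1$. Then
\[
P_h*f=e^{in\varphi}\int_0^\infty p_n(r,s)F(s)\,s\dd s,
\]
where $p_n$ is a symmetric kernel. For the Gaussian kernel of $e^{a\Delta}$, the corresponding kernel is
\[
\frac1{2a}\,e^{-(r^2+s^2)/(4a)}I_n\Big(\frac{rs}{2a}\Big).
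\]
The modified Bessel functions satisfy $0\le I_n\le I_1$ on $(0,\infty)$. By subordination, $0\le p_n\le p_1$.

We know the action of $p_1$ on two functions. Indeed, $P_h*\partial_1P_t=\partial_1P_{t+h}$, and $P_h*x_1=x_1$ because $\alpha>1$. In view of \eqref{eq:Q}, these identities read
\[
\int_0^\infty p_1(r,s)Q_t(s)s^2\dd s=rQ_{t+h}(r),\qquad\int_0^\infty p_1(r,s)r^2\dd r=s .
\]
By the Cauchy--Schwarz inequality and the first identity,
\[
\Big|\int_0^\infty p_n(r,s)F(s)\,s\dd s\Big|^2\le rQ_{t+h}(r)\int_0^\infty p_1(r,s)\frac{|F(s)|^2}{Q_t(s)}\dd s .
\]
We divide by $Q_{t+h}(r)$, integrate against $r\dd r$, and use the second identity.
\end{proof}

\subsection{Coercivity}

The tail that $\Lambda^\alpha$ produces from a nonzero mass is not square integrable against $m^2$. The condition $\int f=0$ is therefore essential in the next lemma.

\begin{lemma}\label{lem:weights}
For $0\le\sigma<1$,
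\begin{align}
\|\jp{y}^\sigma K*f\|_2&\le C_\sigma\|f\|_X\qquad(f\in X),\label{eq:wBS}\\
\big\|\jp{y}^{1/2}\big(m\Lambda^\alpha f-\Lambda^\alpha(mf)\big)\big\|_2&\le C\|f\|_Y\qquad\ \,(f\in Y).\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
We may assume $f\in C_c^\infty\cap X$. Let $Z_y=\{z:|z|\le|y|/2\}$ if $|y|>2$, and $Z_y=\emptyset$ otherwise. Outside $Z_y$ we have $\jp{y}\le C\jp{z}$. Let $k$ be smooth away from the origin and homogeneous of degree $-n$. Subtracting $k(y)\int f=0$, we find
\begin{equation}\label{eq:cancel}
\Big|\int_{Z_y}k(y-z)f(z)\dd z\Big|\le C\jp{y}^{-n-1}\|\jp{z}f\|_1\le C\jp{y}^{-n-1}\|f\|_X .
\end{equation}
With $k=K$ this gives
\[
\jp{y}^\sigma|K*f|\le C\jp{y}^{\sigma-2}\|f\|_X+C\jp{y}^{\sigma-1}\,|K|*(\jp{z}|f|).
\]
Since $\jp{z}f\in L^1\cap L^2$, the last convolution is bounded by $C_p\|f\|_X$ in every $L^p$ with $2<p<\infty$. H\"older's inequality with $p$ close to $2$ proves \eqref{eq:wBS}.

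With $g=mf$, the commutator in \eqref{eq:comm} is a constant multiple of
\[
\text{p.v.}\int\Big(1-\frac{m(y)}{m(z)}\Big)\frac{g(z)}{|y-z|^{2+\alpha}}\dd z .
\]
We split the integral into three regions. If $|y-z|\le1$, then by \eqref{eq:m} the bracket equals
\[
\nabla\log m(y)\cdot(z-y)+O(\jp{y}^{-2}|y-z|^2).
\]
The odd kernel $z|z|^{-2-\alpha}1_{|z|\le1}$ has Fourier transform $O(\jp{\xi}^{\alpha-1})$, and $\alpha-1<\alpha/2$. The kernel $|z|^{-\alpha}1_{|z|\le1}$ is integrable. This region thus contributes $\jp{y}^{-1}$ times a function with $L^2$ norm at most $C\|f\|_Y$.

If $|y-z|>1$ and $z\notin Z_y$, the bracket is $O(|y-z|/\jp{y})$. The kernel $|z|^{-1-\alpha}1_{|z|>1}$ is integrable, so this region contributes a term of the same form.

By \eqref{eq:cancel}, the region $Z_y$ contributes at most
\[
C\jp{y}^{-2-\alpha}\int_{Z_y}|g|\dd z+Cm(y)\jp{y}^{-3-\alpha}\|f\|_X\le C\jp{y}^{-1-\alpha/2}\|f\|_X .
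\]
Since $\jp{y}^{-(1+\alpha)/2}\in L^2$, we obtain \eqref{eq:comm}.
\end{proof}

In self-similar variables the diffusion becomes $\mathcal Lf=-\Lambda^\alpha f+\frac1\alpha\dive(yf)$. Its quadratic form in $X$ is
\[
\mathfrak q(f)=-(\Lambda^\alpha f,f)_X+\frac1\alpha\int\Big(1-\frac{y\cdot\nabla m}m\Big)m^2f^2\dd y .
\]
By \eqref{eq:comm}, this form is continuous on $Y$.

\begin{lemma}\label{lem:coercive}
There are $c,C_0>0$, depending only on $\alpha$, such that
\[
\mathfrak q(f)\le-c\|f\|_Y^2+C_0\|K*f^0\|_2^2\qquad\text{for all }f\in Y .
\]
\end{lemma}

\begin{proof}
Let $g=mf$. By \eqref{eq:m}, $1-y\cdot\nabla m/m\le-1$ for large $|y|$. Hence \eqref{eq:comm} gives
\[
\mathfrak q(f)\le-\|\Lambda^{\alpha/2}g\|_2^2-\tfrac1\alpha\|g\|_2^2+C\|f\|_Y\|\jp{y}^{-1/2}g\|_2 .
\]
The map $f\mapsto\jp{y}^{-1/2}g$ is compact from $Y$ to $L^2$. The map $f\mapsto K*f$ is bounded and injective from $Y$ to $L^2$. By weak compactness, for every $\eps>0$,
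\[
\|\jp{y}^{-1/2}g\|_2\le\eps\|f\|_Y+C_\eps\|K*f\|_2 .
\]
Consequently,
\begin{equation}\label{eq:garding}
\mathfrak q(f)\le-c\|f\|_Y^2+C_0\|K*f\|_2^2 .
\end{equation}

Now let $f=f^\perp\in C_c^\infty$. We use Lemma \ref{lem:contr} with $t=1$, restrict its left-hand side to the support of $f$, and differentiate at $h=0$. Since $\partial_tQ_t|_{t=1}=-\frac1\alpha(4Q+y\cdot\nabla Q)$, the result is
\begin{equation}\label{eq:gap}
\mathfrak q(f^\perp)\le-\tfrac1\alpha\|f^\perp\|_X^2 .
\end{equation}
By density, \eqref{eq:gap} holds for all $f\in Y$. We add $\eps$ times \eqref{eq:garding} for $f^\perp$ to $1-\eps$ times \eqref{eq:gap}. For small $\eps$, \eqref{eq:wBS} then gives $\mathfrak q(f^\perp)\le-c\eps\|f^\perp\|_Y^2$. By rotation invariance $\mathfrak q(f)=\mathfrak q(f^0)+\mathfrak q(f^\perp)$, and we conclude by applying \eqref{eq:garding} to $f^0$.
\end{proof}

\subsection{An estimate independent of the Reynolds number}

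Let $U=K*P$. On a compact time interval we consider
\begin{equation}\label{eq:linearized}
\partial_\tau f=\mathcal Lf-A(\tau)\big(U\cdot\nabla f+\iota\,(K*f)\cdot\nabla P\big)-B\cdot\nabla f+F .
\end{equation}
Here $A$ is a continuous real function, $\iota\in\{0,1\}$, and $B$ is a smooth drift. The source $F$ has integral zero and satisfies $mF\in L^2_\tau H^{-\alpha/2}$ and $K*F\in L^2_\tau L^2$. Given $\lambda>0$, we set
\[
[f,h]=(f,h)_X+\frac{C_0}\lambda\int(K*f^0)\cdot(K*h^0)\dd y,\qquad E(f)=[f,f].
\]
By \eqref{eq:wBS}, $E(f)$ is equivalent to $\|f\|_X^2$.

\begin{proposition}[Energy estimate]\label{prop:energy}
Every solution $f\in L^\infty_\tau X\cap L^2_\tau Y$ of \eqref{eq:linearized} satisfies
\begin{equation}\label{eq:energy}
\frac12\frac{d}{d\tau}E(f)+c\|f\|_Y^2\le\Big(\lambda+C\Big\|\frac B{\jp{y}}\Big\|_\infty\Big)E(f)+[F,f],
\end{equation}
where $c,C$ depend only on $\alpha$ and $\lambda$, and in particular not on $A$. If $\iota=0$, there is a solution in this class with zero initial value.
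\end{proposition}

\begin{proof}
We first justify the computations. In the variables $(t,x)$ the dilation term disappears and the weight becomes $Q_t^{-1/2}$. On compact subintervals of $t>0$, this weight differs from $m$ by a smooth factor that is bounded with its derivatives and bounded away from zero. By \eqref{eq:comm} and $\alpha>1$, the operator $\Lambda^\alpha$ and transport by a smooth drift map $Y$ boundedly into $m^{-1}H^{-\alpha/2}$. Their sum satisfies a G\aa rding inequality on $Y$. The energy identity, and the existence of a variational solution for $\iota=0$, thus follow from the theory of parabolic problems in the triple $Y\subset X\subset Y'$ \cite[Chapter 3]{LM72}. This solution satisfies the equation in distributions. Indeed, every test function differs by a constant from an element of $m^2Y$, and all terms of the equation have integral zero.

The terms multiplied by $A$ do not contribute to the derivative of $E$. First, $(U\cdot\nabla f,f)_X=0$, because $U$ is tangent to circles and $m$ is radial. Second, by \eqref{eq:Q} and symmetrization,
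\begin{align*}
((K*f)\cdot\nabla P,f)_X&=-2\pi\int y\cdot(K*f)\,f\dd y\\
&=-\pi\iint(y-z)\cdot K(y-z)f(y)f(z)\dd y\dd z=0 .
\end{align*}
These integrals converge absolutely, since $\jp{y}f\in L^{4/3}$ and $|K|*|f|\in L^4$. Third, both terms have zero angular average, so they do not appear in the equation for $f^0$.

For the drift $B$ we have
\[
|(B\cdot\nabla f,f)_X|=\Big|\int m^2f^2B\cdot\nabla\log m\dd y\Big|\le C\|B/\jp{y}\|_\infty\|f\|_X^2,
\]
and $\|K*\dive(Bf)\|_2\le\|Bf\|_2\le C\|B/\jp{y}\|_\infty\|f\|_X$.

The norm $\|K*f^0\|_2$ is invariant under the self-similar rescaling and is decreased by the diffusion. The contribution of $\mathcal L$ to $\frac12\frac d{d\tau}E$ is therefore at most $\mathfrak q(f)$. By Lemma \ref{lem:coercive}, $\mathfrak q(f)\le-c\|f\|_Y^2+\lambda E(f)$.
\end{proof}

\section{Proof of well-posedness}\label{sec:proof}

Let $\alpha>6/5$. Then $2-\alpha<\frac{3\alpha}2-1$, and we can fix exponents
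\[
2-\alpha<\gamma<\tfrac{3\alpha}2-1,\qquad2-\alpha<\sigma<\min\{\gamma,1\} .
\]
We set $\kappa=\sigma+\alpha-2>0$ and use Proposition \ref{prop:energy} with $\lambda=\kappa/(2\alpha)$. Recall that $\rho=e^{\tau/\alpha}$. All estimates below are for $\tau\le\log t_0$.

\subsection{Weighted bounds for the profiles}

Let $\omega$ be an admissible solution, and let $D_i$ be given by \eqref{eq:Di}. Since $\mathcal LP=0$ and $U\cdot\nabla P=0$,
\begin{equation}\label{eq:Deq}
\begin{split}
\partial_\tau D_i&=\mathcal LD_i-\Gamma_i\rho^{\alpha-2}\big(U\cdot\nabla D_i+(K*D_i)\cdot\nabla P\big)\\
&\quad-B_i\cdot\nabla D_i-a_i\cdot\nabla P,
\end{split}
\end{equation}
where
\[
a_i(\tau,y)=\rho^{\alpha-1}b_i(t,\rho y),\qquad B_i=\Gamma_i\rho^{\alpha-2}K*D_i+a_i .
\]
We have $m|\nabla P|\le C\jp{y}^{-1-\alpha/2}\in L^2$. Therefore \eqref{eq:ext} and \eqref{eq:close} give
\begin{equation}\label{eq:coeff}
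|B_i|\le C\rho^\kappa\jp{y},\qquad\|a_i\cdot\nabla P\|_X\le C\rho^\gamma,\qquad\|B_i\cdot\nabla P\|_X\le C\rho^\kappa .
\end{equation}

\begin{lemma}\label{lem:DX}
We have
\begin{equation}\label{eq:DX}
\|D_i(\tau)\|_X^2+\int_{\tau-1}^\tau\|D_i\|_Y^2\dd\tau'\le C\rho^{2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We do not yet know that $D_i$ belongs to $X$. To see this, read \eqref{eq:Deq} as \eqref{eq:linearized} with $\iota=0$, $B=B_i$ and the given source $F=-B_i\cdot\nabla P$. Let $f_{\tau_0}$ be the solution of this linear equation that vanishes at time $\tau_0$. Since $\rho^\kappa$ is integrable at $\tau=-\infty$, \eqref{eq:energy} and \eqref{eq:coeff} yield
\[
\|f_{\tau_0}(\tau)\|_X\le C\int_{\tau_0}^\tau e^{\lambda(\tau-\tau')}e^{\kappa\tau'/\alpha}\dd\tau'\le C\rho^\kappa .
\]
They also bound $f_{\tau_0}$ in $L^2_{\rm loc}Y$, uniformly in $\tau_0$. In the original variables, $D_i-f_{\tau_0}$ solves the homogeneous equation \eqref{eq:lin}. Hence, by Proposition \ref{prop:close},
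\[
\|D_i(\tau)-f_{\tau_0}(\tau)\|_1\le\|D_i(\tau_0)\|_1\to0\qquad\text{as }\tau_0\to-\infty .
\]
It follows that $D_i\in L^2_{\rm loc}Y$ and $\|D_i\|_X\le C\rho^\kappa$.

We may now apply \eqref{eq:energy} to $D_i$ itself, with $\iota=1$ and $F=-a_i\cdot\nabla P$. This gives
\[
\|D_i(\tau)\|_X\le Ce^{\lambda(\tau-\tau_0)}e^{\kappa\tau_0/\alpha}+C\rho^\gamma .
\]
The first term tends to zero as $\tau_0\to-\infty$. Integrating \eqref{eq:energy} over $(\tau-1,\tau)$ gives the bound in $Y$.
\end{proof}

\subsection{Uniqueness and existence}

\begin{proof}[Proof of Theorem \ref{thm:many} and Corollary \ref{cor:approx}]
\textbf{Step 1: The equation for the difference.} Let $\omega$ and $\tilde\omega$ be admissible solutions with datum $\mu$. The frames $z_i(t)$ depend only on $\mu$. Set $f_i=\tilde D_i-D_i$ and
\[
v_i^{\rm ext}(y)=\sum_{j\ne i}\Gamma_j(K*f_j)\Big(y+\frac{z_i-z_j}\rho\Big),\qquad v_i=\Gamma_iK*f_i+v_i^{\rm ext}.
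\]
Then $\tilde a_i-a_i=\rho^{\alpha-2}v_i^{\rm ext}$ and $\tilde B_i-B_i=\rho^{\alpha-2}v_i$. By \eqref{eq:Deq}, $f_i$ solves \eqref{eq:linearized} with $\iota=1$, $B=\tilde B_i$ and
\[
F_i=-\rho^{\alpha-2}v_i^{\rm ext}\cdot\nabla P-\rho^{\alpha-2}v_i\cdot\nabla D_i .
\]
We write $f=(f_1,\dots,f_N)$, $D=(D_1,\dots,D_N)$ and $E=\sum_iE(f_i)$.

\textbf{Step 2: The source terms.} For $i\ne j$, the vector $\zeta=(z_i-z_j)/\rho$ satisfies $|\zeta|\ge6\ell/\rho$. Hence $\jp{y}^{-1-\alpha/2}\jp{y+\zeta}^{-\sigma}\le C\rho^\sigma$, and \eqref{eq:wBS} gives
\begin{equation}\label{eq:F1}
\rho^{\alpha-2}\|v_i^{\rm ext}\cdot\nabla P\|_X\le C\rho^\kappa\|f\|_X .
\end{equation}

For the second term we use the fractional Leibniz rule \cite{GO14},
\[
\|\Lambda^{1/2}(vh)\|_2\le C\|v\|_\infty\|\Lambda^{1/2}h\|_2+C\|\Lambda^{1/2}v\|_4\|h\|_4 .
\]
Together with the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$, it shows that
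\[
\|vh\|_{H^{1/2}}\le C(\|v\|_\infty+\|\nabla v\|_2)\|h\|_{H^{1/2}} .
\]
Since $H^{(\alpha-1)/2}$ embeds in some $L^p$ with $p>2$, we have
\[
\|v_i\|_\infty+\|\nabla v_i\|_2\le C\|mf\|_{H^{(\alpha-1)/2}} .
\]
Moreover,
\[
m\,v_i\cdot\nabla D_i=\dive(v_i\,mD_i)-(v_i\cdot\nabla\log m)\,mD_i,
\]
and $\|K*(v_i\cdot\nabla D_i)\|_2\le\|v_i\|_\infty\|D_i\|_2$. Combining these facts and interpolating between $L^2$ and $H^{\alpha/2}$, we obtain
\begin{equation}\label{eq:F2}
\begin{split}
|[v_i\cdot\nabla D_i,f_i]|&\le C\|mD_i\|_{H^{1/2}}\|mf\|_{H^{(\alpha-1)/2}}\|mf\|_{H^{1/2}}\\
&\le C\|D\|_Y\|f\|_X\|f\|_Y .
\end{split}
\end{equation}

\textbf{Step 3: Uniqueness.} We insert \eqref{eq:F1} and \eqref{eq:F2} into \eqref{eq:energy}, sum over $i$, and absorb $\|f\|_Y$ by Young's inequality. This gives
\[
\frac{dE}{d\tau}\le\big(2\lambda+C\rho^\kappa+C\rho^{2(\alpha-2)}\|D\|_Y^2\big)E .
\]
Since $\gamma+\alpha-2>0$, \eqref{eq:DX} shows that the last two coefficients are integrable at $\tau=-\infty$. It also gives $E(\tau_0)\le Ce^{2\gamma\tau_0/\alpha}$. As $\lambda<\gamma/\alpha$,
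\[
E(\tau)\le Ce^{2\lambda(\tau-\tau_0)}e^{2\gamma\tau_0/\alpha}\to0\qquad\text{as }\tau_0\to-\infty .
\]
Thus $\omega=\tilde\omega$ on $(0,t_0]$. They agree on $[t_0,T]$ by uniqueness for data in $L^1\cap L^\infty$. The estimate \eqref{eq:asym} follows from \eqref{eq:DX}, because $\|D_i\|_1\le C\|D_i\|_X$ and $\gamma$ can be taken arbitrarily close to $\frac{3\alpha}2-1$.

\textbf{Step 4: Existence and approximation.} Let $\omega_0^n$ be as in Corollary \ref{cor:approx}, for instance mollifications of $\mu$, and let $\omega^n$ be the corresponding solutions. Write $\omega^n$ as the difference of the solutions of \eqref{eq:lin} with drift $K*\omega^n$ and data $(\omega_0^n)_\pm$. Lemma \ref{lem:conc} and \eqref{eq:BS} give
\[
\|\omega^n(t)\|_1\le\|\omega_0^n\|_1,\qquad\|\omega^n(t)\|_\infty\le C\rho^{-2},\qquad\|K*\omega^n(t)\|_\infty\le C\rho^{-1}.
\]
The convergence of the norms implies that the family $|\omega_0^n|$ is tight. By \eqref{eq:equi}, applied to both parts, $|\omega^n(t)|$ is tight uniformly on $[0,T]$. Every subsequence therefore has a further subsequence that converges in $C([s,T];L^1\cap H^k)$ for all $s>0$ and all $k$. The limit solves \eqref{eq:main} and satisfies \eqref{eq:adm}. By \eqref{eq:equi} its initial trace is $\mu$, so it is admissible. This proves existence. By Step 3 the limit is unique, and the whole sequence converges.
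\end{proof}

\end{document}
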